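# Fermi-Dirac condensation. The sign of the chemical potential and the exact density of the condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero-Rochín proposed that a quantum gas of either statistics acquires a macroscopic number of particles in a single many-body state when its chemical potential $\mu$ ceases to be negative. We give this a precise meaning: one fixed $M$-particle wave function is a factor of almost all thermal wave functions. For the ideal Bose gas the definition returns Einstein's condensate. For the ideal Fermi gas we prove that such a factor, with $M$ proportional to the volume, exists if and only if $\mu>0$, and we determine its largest density. This density is $\int(f-c)_+$, where $f$ is the Fermi function and $c$ is fixed by requiring that $\min(f,c)$ carry the whole entropy. The common state is not the ground state, and its density differs from the one proposed. The Fermi condensate survives weak interactions, but the sign of $\mu$ is then no longer the criterion.

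## I. Introduction

Since the work of London and Tisza, a quantum fluid has been pictured as a thermal part together with a part that has no entropy. For bosons, Penrose and Onsager [1] identified condensation with a macroscopically occupied orbital. Yang [2] extended the criterion to pairs of fermions, and by that criterion the ideal Fermi gas never condenses.

Romero-Rochín [3] suggested that this notion is too narrow. He observed that at fixed energy the entropy of the Fermi gas begins to decrease with the density when $\mu$ crosses zero. He attributed this to a "Fermi-Dirac condensate" of particles in their own many-body ground state, and assigned to it the density $n_0(\mu)$ of the zero-temperature gas with the same $\mu$. This was offered as a hypothesis, without a many-body theory. Earlier, Anghel [4] had called a condensate a block of completely filled lowest levels. In a uniform gas at fixed temperature, however, a macroscopic block of this kind is exponentially improbable. Rigorous work on the normal phase of the Bose gas [5, 6] concerns off-diagonal order and does not address the hypothesis. We know of no result that decides it for fermions.

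Here we decide it for the ideal gases by optimizing over all many-body states, however correlated. The proposed onset $\mu=0$ is exactly right. For bosons the ground state is optimal. For fermions it has to be replaced by a correlated state, and $n_0(\mu)$ by Eq. (8) below.

Several ingredients have precedents. Grassmann factors of wave functions were studied by Coleman [7]. Multiplication by a generic form of even degree in the exterior algebra has maximal rank [8], while odd degrees are subtler [9]. We need an approximate statement of this kind for several gradings at once, and prove it directly. The idea that projecting on a random state leads to a comparison of two entropies appears in the theory of entanglement of assistance [10].

Section II fixes the notation. Section III defines the condensate and proves the main theorem. Section IV describes the resulting phase diagram, and Section V treats interactions. Section VI states what remains open.

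## II. Brief review of the ideal quantum gases

We set $\hbar$, $k_B$ and the mass equal to one, and write $\beta=1/T$ and $\lambda=\sqrt{2\pi\beta}$. There are $N=\lfloor nV\rfloor$ particles in a periodic cube of volume $V=L^3$, and $V\to\infty$ at fixed $n>0$ and $T>0$. A mode is a momentum $k$, with energy $\varepsilon=k^2/2$, together with one of $q$ spin values. For bosons we take $q=1$. We abbreviate $\int=q\int d^3k/(2\pi)^3$.

A configuration $I$ is a list of occupation numbers, and $|I\rangle$ is the corresponding basis vector. The canonical state $\omega_0=e^{-\beta H_0}/Z_N$ is diagonal in this basis. Its free energy is $F_0=-T\ln Z_N$.

For bosons, the limit of $F_0/V$ decreases strictly in $n$ below $n_B=\zeta(3/2)\lambda^{-3}$, where $\mu<0$, and is constant above $n_B$. The occupation $N_0$ of the zero mode satisfies $N_0/V\to(n-n_B)_+$ in probability [11].

For fermions,

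$$f(\varepsilon)=\frac1{e^{\beta(\varepsilon-\mu)}+1},\qquad n=\int f,\qquad s=\int h(f), \tag{1}$$

where $h(y)=-y\ln y-(1-y)\ln(1-y)$. Let $\pi$ be the law in which the modes are occupied independently with probabilities $f$. Then $\omega_0$ is $\pi$ conditioned on having $N$ particles. By the equivalence of ensembles [12], this event has probability $e^{-o(V)}$.

Let $\phi(k)$ be piecewise continuous with $|\phi|\le C(1+k^2)$. For every $\delta>0$ there is $\gamma>0$ such that, for large $V$,

$$\omega_0\Big(\Big|\frac1V\sum_{k\in I}\phi(k)-\int\phi f\Big|>\delta\Big)\le e^{-\gamma V}. \tag{2}$$

Under $\pi$ this is Chernoff's bound, because the logarithmic generating function per unit volume tends to $\int\ln[1+f(e^{t\phi}-1)]$, which is differentiable at $t=0$. The conditioning costs only $e^{o(V)}$. Below, $\gamma$ denotes positive constants independent of $V$.

## III. The condensate

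### A. The meaning of a common many-body state

Let $\Psi\ne0$ be an $M$-particle wave function and $a^\dagger(\Psi)$ the operator that creates it. An $N$-particle wave function *has $M$ particles in the state $\Psi$* if it is the symmetrized or antisymmetrized product of $\Psi$ with some $\Phi$, that is, if it equals $a^\dagger(\Psi)\Phi$. Let $P_\Psi$ be the orthogonal projection on the closure of the space of these functions.

For a thermal state $\omega$, and with $M=\lfloor xV\rfloor$, define

$$w_V(x)=\sup_\Psi\operatorname{Tr}\omega P_\Psi,\qquad n_c=\sup\{x\in[0,n]:\ w_V(x)\to1\}. \tag{3}$$

We call $n_c$ the condensate density. The same $\Psi$ must serve for almost the whole ensemble, so all thermal randomness lies in $\Phi$. The definition involves neither $\mu$ nor a preferred basis. A pure state, such as a nondegenerate ground state, has $n_c=n$.

### B. A limit on the size of the condensate

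For a finite set $\mathcal B$ of $N$-particle configurations, let $\partial\mathcal B$ be the set of configurations obtained by removing $M$ particles from a member of $\mathcal B$.

**Lemma 1.** *For either statistics and every $\Psi$,*

$$\sum_{I\in\mathcal B}\langle I|P_\Psi|I\rangle\le|\partial\mathcal B|. \tag{4}$$

*Proof.* Let $P_{\mathcal B}$ project on the span of $\mathcal B$. The amplitudes of $a^\dagger(\Psi)\Phi$ on $\mathcal B$ depend only on the amplitudes of $\Phi$ on $\partial\mathcal B$. Hence $P_{\mathcal B}P_\Psi$ has rank at most $|\partial\mathcal B|$. Its singular values are at most one, and the left side of (4) is the sum of their squares. ∎

If $K$ different states $\Psi$ are allowed and $P_\Psi$ is replaced by the projection on the sum of their spaces, the same proof gives $K|\partial\mathcal B|$.

### C. The construction of a condensate

We now take fermions. Choose finitely many disjoint sets of modes, which we call shells. Shell $j$ has $D_j$ modes and particle number $N_j$. Fix integers $0\le M_j\le D_j$ with sum $M$, and let

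$$\Psi=\sum_J\xi_J|J\rangle .$$

Here $J$ runs over the configurations with $M_j$ particles in shell $j$ and none elsewhere. The $\xi_J$ are independent standard complex Gaussian variables.

**Lemma 2.** *$P_\Psi$ commutes with the $N_j$. On a sector with given values $N_j\ge M_j$, its average satisfies the operator inequality*

$$\mathbb E\,P_\Psi\ge1-\prod_j\binom{D_j}{N_j}\Big/\binom{D_j}{N_j-M_j}. \tag{5}$$

*Proof.* Put $A_J=a^\dagger(|J\rangle)$, $A=\sum_J\xi_JA_J$ and $G=AA^\dagger$. The operator $A$ raises each $N_j$ by $M_j$, so $G$ commutes with the $N_j$. So does $P_\Psi$, which is the support projection of $G$.

The operator $A_JA_J^\dagger$ is the indicator that all modes of $J$ are occupied, and $A_J^\dagger A_J$ is the indicator that all are empty. On the sectors $(N_j)$ and $(N_j-M_j)$, respectively, we therefore have

$$\sum_JA_JA_J^\dagger=u:=\prod_j\binom{N_j}{M_j},\qquad \sum_JA_J^\dagger A_J=u':=\prod_j\binom{D_j-N_j+M_j}{M_j}.$$

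Thus $\mathbb EG=u$. Wick's rule gives

$$\mathbb EG^2=\sum_{J,J'}\big(A_JA_J^\dagger A_{J'}A_{J'}^\dagger+A_JA_{J'}^\dagger A_{J'}A_J^\dagger\big)=u^2+uu'.$$

For real $t$ we have $P_\Psi\ge2tG-t^2G^2$, as one checks on each eigenvalue of $G$. Taking $t=1/(u+u')$ gives

$$\mathbb EP_\Psi\ge\frac u{u+u'}\ge1-\frac{u'}u .$$

Finally, $u'/u$ is the product in (5), by the identity $\binom DN\binom NM=\binom D{N-M}\binom{D-N+M}M$. ∎

### D. Ideal Bose-Einstein and Fermi-Dirac condensation

**Theorem 1.** *For either ideal gas, in every finite volume and for every $\Psi$,*

$$\operatorname{Tr}\omega_0P_\Psi\le Z_{N-M}/Z_N. \tag{6}$$

*For bosons, equality holds when $\Psi$ is the $M$-particle ground state, and $n_c=(n-n_B)_+$.*

*Proof.* Let $\mathcal B_E$ be the set of configurations of energy at most $E$. Removing particles does not raise the energy. By Lemma 1,

$$\operatorname{Tr}e^{-\beta H_0}P_\Psi=\int_0^\infty\!dE\,\beta e^{-\beta E}\sum_{I\in\mathcal B_E}\langle I|P_\Psi|I\rangle\le\int_0^\infty\!dE\,\beta e^{-\beta E}|\partial\mathcal B_E|\le Z_{N-M}.$$

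For the Bose ground state, $P_\Psi$ is the indicator of $N_0\ge M$, and the trace equals $Z_{N-M}$. Hence $w_V(x)=\omega_0(N_0\ge M)$, and Section II gives $n_c$. ∎

Thus no correlated state improves on Einstein's condensate. For fermions and $0<c\le\frac12$, define

$$x(c)=\int(f-c)_+,\qquad \Delta(c)=\int\big[h(f)-h(\min(f,c))\big]. \tag{7}$$

Suppose $\mu>0$, so that $f(0)>\frac12$. Then $\Delta(0^+)=s>0$ and $\Delta(\frac12)<0$. Moreover $\Delta'(c)=-h'(c)\int\mathbf 1_{f>c}<0$ for $c<\frac12$. So $\Delta$ has exactly one zero $c_*$ in $(0,\frac12)$.

**Theorem 2.** *The ideal Fermi gas has $n_c=0$ for $\mu\le0$. For $\mu>0$,*

$$\boxed{\,n_c=\int(f-c_*)_+>0,\qquad\text{where}\qquad\int h\big(\min(f,c_*)\big)=s.\,} \tag{8}$$

*For each $x\in(0,n]$ other than $n_c$ there is $\gamma>0$ such that, for large $V$,*

$$w_V(x)\ge1-e^{-\gamma V}\ \text{ if }x<n_c,\qquad w_V(x)\le e^{-\gamma V}\ \text{ if }x>n_c. \tag{9}$$

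*The upper bound remains true if $e^{o(V)}$ different states $\Psi$ are allowed.*

*Proof of the upper bound.* Let $x$ exceed the claimed value of $n_c$. If $\mu>0$, take $c=c_*$. If $\mu\le0$, take $c$ just below $f(0)\le\frac12$. In both cases

$$c<\tfrac12,\qquad\Delta(c)\ge0,\qquad x(c)<x.$$

Put $g=\min(f,c)$ and $\ell=\ln[(1-c)/c]>0$. Let $\nu$ be the law in which the modes are occupied independently with probabilities $g$. Since $g\le c$, removing a particle from a configuration multiplies its $\nu$-probability by at least $e^\ell$.

Both $-\ln\pi(I)$ and $-\ln\nu(I)$ are, up to constants, sums of the type appearing in (2). Their typical values per unit volume are $s$ and

$$s'=\int\big[-f\ln g-(1-f)\ln(1-g)\big]=\int h(g)+\ell\,x(c)=s-\Delta(c)+\ell\,x(c).$$

The middle equality uses the fact that $f\ne g$ only where $g=c$. By (2), the finite set

$$\mathcal B=\big\{I:\ |I|=N,\ \ \pi(I)\le e^{-V(s-\delta)},\ \ \nu(I)\ge e^{-V(s'+\delta)}\big\}$$

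has $\omega_0$-probability at least $1-e^{-\gamma V}$.

Each member of $\partial\mathcal B$ has $\nu$-probability at least $e^{\ell M-V(s'+\delta)}$. Consequently $|\partial\mathcal B|\le e^{V(s'+\delta)-\ell M}$. Lemma 1 now gives, uniformly in $\Psi$,

$$\operatorname{Tr}\omega_0P_\Psi\le e^{-\gamma V}+\exp\Big\{-V\big[\Delta(c)+\ell\,(x-x(c))-2\delta\big]+o(V)\Big\}.$$

The bracket is positive for small $\delta$. An extra factor $K=e^{o(V)}$ changes nothing, and the same bound serves for every larger $x$.

*Proof of the lower bound.* Let $\mu>0$ and $0<x<x(c_*)$. Choose $c\in(c_*,\frac12)$ with $x(c)>x$. Then $\Delta(c)<0$, and $t=x/x(c)$ lies in $(0,1)$.

Divide the ball $\{f>c\}$ into finitely many thin concentric shells. Let $d_j=\lim D_j/V$, let $f_j$ be the mean of $f$ over shell $j$, and put $r_j=t(f_j-c)$. Since $\sum_jd_jr_j=x$, we can choose integers $M_j$ with sum $M$ and $M_j/V\to d_jr_j$.

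We have $f_j-r_j=(1-t)f_j+tc$. Concavity of $h$ therefore gives

$$\sum_jd_j\big[h(f_j-r_j)-h(f_j)\big]\ge t\sum_jd_j\big[h(c)-h(f_j)\big]. \tag{10}$$

As the shells are refined, the right side tends to $-t\Delta(c)>0$. We fix a division for which it is positive.

Let $\Pi$ project on the sectors with $|N_j/V-d_jf_j|\le\delta$ for all $j$. For small $\delta$ and large $V$ these sectors have $N_j\ge M_j$. By Stirling's formula and (10), the product in (5) is at most $e^{-\gamma V}$ on all of them. Hence

$$\mathbb EP_\Psi\ge(1-e^{-\gamma V})\,\Pi. \tag{11}$$

By (2), $\operatorname{Tr}\omega_0\Pi$ is exponentially close to one. So is the average of $\operatorname{Tr}\omega_0P_\Psi$, and at least one $\Psi$ does as well as the average. ∎

## IV. Phase diagram of the ideal Fermi gas

Equation (8) describes two components. The condensate has momentum distribution $(f-c_*)_+$. The remainder has distribution $\min(f,c_*)$ and accounts for all the entropy.

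The role of $\mu$ comes from $h'(f)=\beta(\varepsilon-\mu)$. Emptying a mode slightly raises its entropy precisely when $\varepsilon<\mu$, and such modes exist precisely when $\mu>0$. At $\varepsilon=0$ this is the relation $(\partial s/\partial n)_e=-\beta\mu$ from which Ref. [3] started. The boundary of the condensed region is therefore the line of maxima of the isoenergetic curves $s(n)$. It is given by $n\lambda^3=q(1-2^{-1/2})\zeta(3/2)$, that is, $T_0\simeq0.989\,T_F$, with $T_F$ the Fermi temperature.

**Near the onset.** Write $c=f(y\mu)$ with $y>1$ fixed, and let $\mu\downarrow0$. Since $h(f)=\ln2-\beta^2(\mu-\varepsilon)^2/8+\dots$, the leading term of $\Delta(c)$ is a positive multiple of

$$\mu^{7/2}\int_0^y\!\sqrt z\,\big[(y-1)^2-(z-1)^2\big]dz=\frac8{105}\,\mu^{7/2}y^{5/2}(5y-7).$$

Because $\Delta$ is monotone, its zero has $y\to7/5$. Integrating $f-c_*\simeq\beta(7\mu/5-\varepsilon)/4$ over the ball $\varepsilon<7\mu/5$ gives

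$$n_c\lambda^3\sim\frac{2q}{15\sqrt\pi}\Big(\frac{7\beta\mu}5\Big)^{5/2}. \tag{12}$$

**Near zero temperature.** Let $\tau=T/T_F\to0$, so that $s\sim\pi^2n\tau/2$. Uniformly for $\tau^2\le c\le\frac12$, the modes with $f>c$ have density $n(1+o(1))$. The other modes contribute $O(n\tau h(c))$ to $\int h(\min(f,c))$ and $O(n\tau c)$ to $\int\min(f,c)$. It follows that $c_*>\tau^2$, that $h(c_*)\sim s/n$, and that $n-n_c\sim nc_*$. Hence

$$1-\frac{n_c}n\sim\frac{\pi^2}2\,\frac{\tau}{\ln(1/\tau)}. \tag{13}$$

The proposal of Ref. [3] gives $n_0\propto\mu^{3/2}$ and $1-n_0/n\sim\pi^2\tau^2/8$. In both limits it exceeds what any choice of $\Psi$ can achieve.

**The ground state is not the condensate.** A ground state of $M$ free fermions fills $M-o(V)$ specified modes. For such a $\Psi$,

$$\operatorname{Tr}\omega_0P_\Psi\le f(0)^{M-o(V)}e^{o(V)},$$

which is exponentially small at every $T>0$. The intuition of Ref. [3] is recovered as $T\to0$, when $(f-c_*)_+$ tends to the Fermi step.

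**An explicit condensate.** Take $q=2$ and a ball $B$ of momenta centered at zero, containing $D$ modes and $N_B$ particles. Put $\Lambda=\sum_{k\in B}a^\dagger_{k\uparrow}a^\dagger_{-k\downarrow}$. This is the raising operator of Anderson's pseudospin [13], whose third component is $S_z=N_B/2-D/4$.

In any representation of $su(2)$, a vector of weight $S_z>0$ lies in the range of $\Lambda^j$ for all $j\le2S_z$. For even $M\le D$, the pair state $\Psi=\Lambda^{M/2}|0\rangle$ therefore satisfies

$$P_\Psi\ge\mathbf 1\{2N_B-D\ge M\}. \tag{14}$$

With $B=\{\varepsilon<\mu\}$ this gives a condensate of density $\int(2f-1)_+$. Near the onset, that is the fraction $2(5/7)^{5/2}\simeq0.86$ of the optimum. Since (14) is an operator inequality, it can be used at any interaction strength.

## V. Interacting gases

Let $H=H_0+W$, where $W=\sum_{i<j}v(\mathbf r_i-\mathbf r_j)$ on the torus. The even potential $v$ has finite range and is either bounded or nonnegative, with hard cores allowed in the second case. Let $\omega$ be the canonical state and $F$ its free energy. Choose constants $C_V$ with $W\ge C_V$, and set

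$$\eta=\limsup_{V\to\infty}\frac\beta V\,(F-F_0-C_V). \tag{15}$$

In this section $w_V$ and $n_c$ refer to $\omega$. We write $n_c^0$ for the ideal value at the same $n$ and $T$.

**Theorem 3.** *For each $x\in(0,n]$ other than $n_c^0$ there is $\gamma>0$, independent of $v$, with the following properties.*

*(i) For either statistics, if $x>n_c^0$ then $\limsup w_V(x')\le\eta/\gamma$ for all $x'\ge x$. In particular, $n_c\le x$ when $\eta<\gamma$.*

*(ii) For fermions, if $x<n_c^0$ then $\liminf w_V(x)\ge1-\eta/\gamma$.*

*(iii) For fermions, if $x<n_c^0$, $v$ is bounded and $\eta<\gamma$, then $w_V(x)\to1$. In particular, $n_c\ge x$.*

*Proof.* Let $S(\sigma)$ be the entropy of a state $\sigma$ of finite energy. Its relative entropy with respect to $\omega$ is

$$\mathcal D(\sigma\|\omega)=\beta(\operatorname{Tr}\sigma H-F)-S(\sigma).$$

The inequality $H\ge H_0+C_V$ gives $\mathcal D(\sigma\|\omega_0)\le\mathcal D(\sigma\|\omega)+\eta V+o(V)$. Relative entropy does not increase under a two-outcome measurement. Hence every projection $P$ with $\operatorname{Tr}\omega_0P\le e^{-\gamma V}$ satisfies

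$$\gamma V\operatorname{Tr}\sigma P\le\mathcal D(\sigma\|\omega)+\eta V+o(V). \tag{16}$$

For (i), take $\sigma=\omega$ and $P=P_\Psi$. The required bound on $\operatorname{Tr}\omega_0P$ is (9) for fermions. For bosons it follows from (6), because $n-x<n_B$. For (ii), take $\sigma=\omega$ and $P=1-P_\Psi$, with $\Psi$ supplied by Theorem 2.

For (iii), the operator inequality (11) shows that it suffices to prove $\operatorname{Tr}\omega\Pi\to1$. We use the localization of large matrices [14]. Fix a shell $j$ and put $y=N_j/V-d_jf_j$. Let $\theta(y)$ be $0$ for $|y|\le\delta/2$, be $\pi/2$ for $|y|\ge\delta$, and be linear in between. Set $\chi=\sin\theta$ and $\tilde\chi=\cos\theta$. These operators commute with $H_0$.

Write $W=\sum_{|d|\le2}W_d$, where $W_d$ changes $N_j$ by $d$. Each $W_d$ is a Fourier coefficient of $e^{itN_j}We^{-itN_j}$, so $\|W_d\|\le\|W\|=O(V^2)$. In $\chi W\chi+\tilde\chi W\tilde\chi-W$, the term $W_d$ is multiplied by

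$$\cos[\theta(y+d/V)-\theta(y)]-1=O(V^{-2}).$$

Therefore the energy of the state

$$\omega'=\chi\omega\chi+\tilde\chi\omega\tilde\chi=p\,\sigma+(1-p)\,\tilde\sigma,\qquad p=\operatorname{Tr}\omega\chi^2,$$

differs from that of $\omega$ by $O(1)$. The map $\omega\mapsto\omega'$ is unital and trace preserving, so

$$S(\omega)\le S(\omega')\le pS(\sigma)+(1-p)S(\tilde\sigma)+\ln2.$$

These two facts give $p\,\mathcal D(\sigma\|\omega)+(1-p)\,\mathcal D(\tilde\sigma\|\omega)=O(1)$.

The state $\sigma$ is supported on $|y|>\delta/2$. Choose $\gamma$ small enough that (2) holds for this event in every shell. Then (16) gives $\mathcal D(\sigma\|\omega)\ge(\gamma-\eta)V-o(V)$, and so $p=O(1/V)$. Since $p\ge\omega(|y|>\delta)$ and there are finitely many shells, $\operatorname{Tr}\omega\Pi\to1$. ∎

We give two classes of interactions for which $\eta$ is small.

**Short range, arbitrary strength.** Let $v\ge0$ have range $R\le1$, and take $C_V=0$. Then $\eta\to0$ as $R\to0$, uniformly in $v$.

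To see this, pack the torus with cubes of side $b$ separated by corridors of width $R$. Put $N_b=\lfloor n(b+1)^3\rfloor+1$ particles in each of $\lfloor N/N_b\rfloor$ cubes, and the remaining particles in one more. For large $V$ there are enough cubes. The min-max principle gives

$$\limsup F/V\le(n/N_b)\,F_b(R),$$

where $F_b(R)$ is the free energy of $N_b$ hard spheres of diameter $R$ in one Dirichlet cube.

The set where two particles coincide has codimension three, so functions vanishing near it are dense in the kinetic form domain. Thus $F_b(R)$ decreases to the ideal value $F_b(0)$ as $R\to0$. Finally, $(n/N_b)F_b(0)\to\lim F_0/V$ as $b\to\infty$ [12].

**Small height, arbitrary range.** Consider fermions with a continuous $v$ whose Fourier transform satisfies $\hat v\ge0$. Dropping the nonzero Fourier modes of $W$ gives

$$W\ge C_V:=\frac{\hat v(0)N^2}{2V}-\frac{Nv(0)}2.$$

The state $\omega_0$ is a mixture of plane-wave determinants, whose exchange energy is nonpositive. Hence $F\le F_0+\hat v(0)N^2/2V$, and

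$$\eta\le\beta\,n\,v(0)/2. \tag{17}$$

In both classes, for bounded potentials, Theorem 3 shows that the fermionic $n_c$ tends to the value in Theorem 2 as $R\to0$ or $v(0)\to0$, respectively. For $T<T_0$, sufficiently weak interactions therefore leave a strictly positive condensate.

The second class also shows that the sign of $\mu$ loses its role. The limiting free energy density $\varphi(n)$ is convex and vanishes at $n=0$ [12]. With $\varphi_0$ the ideal one,

$$\mu\ge\frac{\varphi(n)}n\ge\frac{\varphi_0(n)}n+\frac{n\hat v(0)}2-\frac{v(0)}2 .$$

Take $v(\mathbf r)=v_0U(\mathbf r/R)$, where $U\ge0$ is continuous, nonzero, of compact support and of positive type. Let $v_0\to0$ and $v_0R^3\to\infty$ at fixed $n$ and $T>T_0$. Then $\mu\to+\infty$ while $n_c\to0$. In these repulsive gases the condensate is governed by $T/T_F$.

## VI. Final Remarks

One definition covers both ideal gases. In both, a macroscopic number of particles can share a pure many-body state only after the chemical potential has ceased to be negative, as Ref. [3] proposed. Theorems 1 and 2 determine that number exactly.

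The Fermi condensate is a property of the wave functions, and it is not a superfluid. The ideal Fermi gas has an analytic free energy at $T_0$ and no off-diagonal long-range order. Nor is the state $\Psi$ unique, since a random choice works.

For interacting gases our results are weaker. We have bounded $n_c$ near its ideal value, but we have not located its onset at fixed coupling or shown that it vanishes exactly at high temperature. For hard cores, the lower bound holds with probability close to one, but we have not shown that this probability tends to one. For interacting bosons we have proved only the upper bound.
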